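# A short proof of Arias's complete isomorphism theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arias proved that the reduced C\*-algebra and the von Neumann algebra of a free group of rank $2\le n\le\infty$ do not depend on $n$ up to complete isomorphism, and that the same holds for Popescu's noncommutative disc and Hardy algebras. We prove all four statements by one elementary argument. The isomorphism comes from an explicit bijection of words, and both it and its inverse have completely bounded norm at most 10.

## 1. The theorem and earlier work

Let $W$ be a free group or a free monoid. For $w\in W$, define an isometry of $\ell^2W$ by $\lambda_w\delta_t=\delta_{wt}$. Let $X(W)$ be the closure of $\operatorname{span}\{\lambda_w:w\in W\}$ in either the norm topology or the weak\* topology of $B(\ell^2W)$. This gives four families of operator algebras:

| | norm closure | weak\* closure |
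|---|---|---|
| free group $F_n$ | $C^*_\lambda(F_n)$ | $VN(F_n)$ |
| free monoid $F_n^+$ | $\mathcal A(n)$ | $\mathcal F^\infty(n)$ |

The second row is due to Popescu [6]. The weak\* closures equal the strong closures used in [1]; Section 3 recalls why.

**Theorem.** *Let $2\le m,n\le\infty$, and let $W_n$ and $W_m$ be both free groups, or both free monoids, of ranks $n$ and $m$. There is a bijection $\varphi:W_n\to W_m$ such that, for either closure, $\lambda_w\mapsto\lambda_{\varphi(w)}$ extends to a complete isomorphism*
$$\Phi:X(W_n)\to X(W_m),\qquad \|\Phi\|_{cb}\le10,\quad\|\Phi^{-1}\|_{cb}\le10 .$$
*For the weak\* closures, $\Phi$ is also a weak\* homeomorphism.*

### Earlier proofs

The existence of a complete isomorphism in each of the four cases is due to Arias [1, Theorems 2, 3, 10, 11]. His is the only earlier proof of the full statement that I know.

For groups, he proves a two-sided norm estimate on the span of a union of cosets $K=\bigcup_j e_jH$ and deduces that this span is complemented. He then shows that the algebras of infinite and of finite rank are isomorphic to their squares, and applies Pełczyński's decomposition method. For monoids he gives a separate argument using tensor products with the column Hilbert space.

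More is known for $VN(F_n)$. Haagerup, Rosenthal and Sukochev [4, Theorem 7.3] proved that the preduals are completely isomorphic, using Pełczyński's method and Voiculescu's theorem $VN(F_\infty)\cong M_k(VN(F_\infty))$. In October 2026 OpenAI announced that the factors are even \*-isomorphic; see Shlyakhtenko [7] for a proof and extensions. That result is much deeper, but it does not cover the other three families. Indeed, the algebras $C^*_\lambda(F_n)$ are pairwise not \*-isomorphic [5].

### What is new

The contribution is the proof, which makes two simplifications.

1. **One shift replaces the decomposition arguments.** We place a sequence of translates of $W_m$ inside $W_n$ and move each to the next, as in Hilbert's hotel. This gives $X(W_n)\cong X(W_n)\oplus X(W_m)$. The right side is symmetric in $m$ and $n$, so the theorem follows. No isomorphism with a square is needed.
2. **An identity replaces the norm estimate.** The projection onto the span of $K$ is written down as a sum of two complete contractions on the whole algebra of bounded operators. The same formula serves groups and monoids, and both closures.

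The bijection, the constant and the weak\* continuity can be read off from the formulas.

The set $K$, the bound 2 for its projection, and the observation that $K$ absorbs one more coset come from [1]. Splitting according to whether a generator cancels is a device of Haagerup and Pisier [3], also used in [1]. The two contractions are Schur multipliers of a standard kind, called blocky in [2]. No result of these papers is assumed in the proof.

## 2. Proof

We use only one fact about completely bounded maps: if $A$ and $B$ are Hilbert space contractions, then
$$x\longmapsto A^*(x\otimes1)B \tag{1}$$
is weak\* continuous and completely contractive.

All our maps are sums, differences and compositions of maps of the form (1). If such a map sends each $\lambda_w$, $w\in W$, to $0$ or to some $\lambda_{w'}$, $w'\in W'$, then it carries $X(W)$ into $X(W')$. Identities between such maps on $X(W)$ need only be checked on the $\lambda_w$. So we need not distinguish the two closures.

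### Step 1. Making room inside $W_n$

Let $a,b$ be two of the generators of $W_n$, and put $c_k=a^kba^k$ for $k\ge1$. These elements are free. In the group case, no letter $b^{\pm1}$ cancels in a reduced product of the $c_k^{\pm1}$, because consecutive ones are separated by a nonzero power of $a$. In the monoid case, no $c_k$ is a prefix or a suffix of another.

Let $U$ be the subgroup, respectively submonoid, generated by some of the $c_k$. Then:

- **(a)** $W_n$ is a disjoint union of sets $Ur$, with $r$ ranging over some set $R$.
- **(b)** If $w\in W_n$, $u\in U$ and $wu\in U$, then $w\in U$.

Both are clear for groups. For monoids, strip generators of $U$ from the left of a word to get (a), and from the right of $wu$ to get (b). At each stage at most one generator can be stripped.

By (a), $\ell^2W_n=\ell^2U\otimes\ell^2R$. Define $\iota_U:B(\ell^2U)\to B(\ell^2W_n)$ by $\iota_U(x)=x\otimes1$, and let $E_U:B(\ell^2W_n)\to B(\ell^2U)$ be compression to the subspace $\ell^2U$. Both have the form (1), and both send $\lambda_u$ to $\lambda_u$ for $u\in U$. By (b), $E_U\lambda_w=0$ for $w\notin U$.

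Now relabel the $c_k$ as $m$ elements $y_i$ together with elements $e_j$, $j\in\mathbb Z$. Let $\Gamma$ be generated by all of them, and let $H$ be generated by the $y_i$. We identify $H$ with $W_m$ and set
$$K=\bigsqcup_{j\ge0}e_jH\ \subset\ \Gamma .$$

### Step 2. The projection onto $K$

**Lemma.** *There is a map $P$ on $B(\ell^2\Gamma)$, a sum of two maps of the form (1), such that $P\lambda_w=1_K(w)\lambda_w$ for all $w\in\Gamma$.*

*Proof.* Write elements of $\Gamma$ as reduced words in the $y_i$ and $e_j$. Let $\rho(t)$ be $t$ with its longest prefix in $H$ deleted. Define two partial maps on $\Gamma$ by
$$
\begin{aligned}
f(s)&=\rho(u) &&\text{if $s$ is the reduced word $e_ju$ for some $j\ge0$},\\
g(t)&=v &&\text{if $\rho(t)$ is the reduced word $e_j^{-1}v$ for some $j\ge0$}.
\end{aligned}
$$
We claim that
$$1_K(w)=[\,f(s)=\rho(t)\,]+[\,s=g(t)\,]\qquad\text{whenever } s=wt. \tag{2}$$
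Here a bracket equals $1$ if both sides are defined and equal, and $0$ otherwise.

It suffices to prove (2) for groups, since the monoid case is its restriction to positive words. Fix $j\ge0$. Then
$$w\in e_jH\iff He_j^{-1}s=Ht\iff\rho(e_j^{-1}s)=\rho(t).$$
If $s$ begins with $e_j$, the last condition says that $f(s)=\rho(t)$. Otherwise $e_j^{-1}s$ is reduced as written, and the condition says that $\rho(t)$ is the reduced word $e_j^{-1}s$. When we sum over $j\ge0$, the first case gives the first bracket in (2) and the second case gives the second. This proves (2).

For a partial map $p$ on $\Gamma$, define a contraction $V_p:\ell^2\Gamma\to\ell^2\Gamma\otimes\ell^2\Gamma$ by $V_p\delta_s=\delta_s\otimes\delta_{p(s)}$, with $V_p\delta_s=0$ where $p$ is undefined. The map $x\mapsto V_p^*(x\otimes1)V_q$ multiplies the $(s,t)$ matrix entry of $x$ by $[\,p(s)=q(t)\,]$. Put
$$Px=V_f^*(x\otimes1)V_\rho+V_{\mathrm{id}}^*(x\otimes1)V_g .$$
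The matrix of $\lambda_w$ is supported on the pairs $(s,t)$ with $s=wt$, so (2) gives $P\lambda_w=1_K(w)\lambda_w$. ∎

### Step 3. The shift

The automorphism of $\Gamma$ given by $e_j\mapsto e_{j+1}$ and $y_i\mapsto y_i$ permutes the basis of $\ell^2\Gamma$. Let $\sigma$ be conjugation by this unitary; it acts on the $\lambda_w$ by the same automorphism. On $B(\ell^2W_n)$ define
$$S=\mathrm{id}+\iota_\Gamma(\sigma P-P)E_\Gamma,\qquad S'=\mathrm{id}+\iota_\Gamma(P\sigma^{-1}-P)E_\Gamma .$$
Each has completely bounded norm at most $5$. Define also complete contractions between $B(\ell^2H)$ and $B(\ell^2W_n)$ by
$$Jy=\lambda_{e_0}\,\iota_H(y),\qquad J'x=E_H(\lambda_{e_0}^*x).$$
For $h\in H$ we have $J\lambda_h=\lambda_{e_0h}$. The other three maps act as follows:

| $w\in W_n$ | $S\lambda_w$ | $S'\lambda_w$ | $J'\lambda_w$ |
|---|---|---|---|
| $w\notin K$ | $\lambda_w$ | $\lambda_w$ | $0$ |
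| $w=e_0h$ | $\lambda_{e_1h}$ | $0$ | $\lambda_h$ |
| $w=e_jh,\ j\ge1$ | $\lambda_{e_{j+1}h}$ | $\lambda_{e_{j-1}h}$ | $0$ |

Only the zeros in the last column need comment. If $J'\lambda_w\ne0$, then $wt=e_0s$ for some $s,t\in H$. For groups this gives $w\in e_0H$ at once. For monoids, (b) gives $w\in\Gamma$. Then $w$ is a nonempty prefix of $e_0s$ in the alphabet of $\Gamma$, so again $w\in e_0H$.

The table shows that $(x,y)\mapsto Sx+Jy$ and $x\mapsto(S'x,J'x)$ are mutually inverse complete isomorphisms
$$X(W_n)\oplus X(W_m)\ \cong\ X(W_n).$$
Exchanging $m$ and $n$ gives maps $\tilde S,\tilde S',\tilde J,\tilde J'$ that identify the same direct sum with $X(W_m)$. The composite isomorphism $X(W_n)\to X(W_m)$ and its inverse are
$$\Phi=\tilde JS'+\tilde SJ',\qquad \Phi^{-1}=S\tilde J'+J\tilde S' .$$
Both are weak\* continuous and have completely bounded norm at most $5+5=10$. By the table, both send words to words, so $\Phi$ is induced by a bijection $\varphi:W_n\to W_m$. This proves the theorem. ∎

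## 3. Remarks

**Preduals.** The predual of $VN(F_n)$ is the Fourier algebra $A(F_n)$, and the preadjoint of $\Phi$ is $u\mapsto u\circ\varphi$. So $A(F_m)$ and $A(F_n)$ are completely isomorphic by a map that also preserves pointwise products. In particular, we recover the predual theorem of [4] without Voiculescu's theorem.

**The choice of $c_k$.** For monoids, property (b) is what makes compression annihilate the words outside $U$. The submonoid generated by the words $a^kb$, $k\ge1$, used in [1, Proposition 13], lacks this property, since $a\cdot ab=a^2b$. The words $a^kba^k$ avoid the difficulty.

**Strong and weak\* closures.** For completeness, here is the standard reason that they agree. For groups it is the bicommutant theorem. For monoids, the strong closure is convex, hence closed in the weak operator topology, so it contains the weak\* closure.

Conversely, let $x$ be in the strong closure, and write $x\delta_1=\sum_w\alpha_w\delta_w$. Since $x$ commutes with right translations, $x\delta_t=\sum_w\alpha_w\delta_{wt}$. For $|z|=1$ put $D_z\delta_t=z^{|t|}\delta_t$, where $|t|$ is word length. The $d$-th Fourier coefficient of the weak\* continuous function $z\mapsto D_zxD_z^*$ is $\sum_{|w|=d}\alpha_w\lambda_w$. This sum converges in norm, because the isometries in it have orthogonal ranges. By Fejér's theorem, $x$ is a weak\* limit of linear combinations of these coefficients, so it lies in the weak\* closure.

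## References

1. A. Arias, *Completely bounded isomorphisms of operator algebras*, Proc. Amer. Math. Soc. 124 (1996); arXiv:math/9402211. All citations are to the arXiv version.
2. M. K. Goh and H. Hatami, *Block complexity and idempotent Schur multipliers*, arXiv:2506.21752.
3. U. Haagerup and G. Pisier, *Bounded linear operators between C\*-algebras*, Duke Math. J. 71 (1993), 889–925.
4. U. Haagerup, H. P. Rosenthal and F. A. Sukochev, *Banach embedding properties of non-commutative $L^p$-spaces*, Mem. Amer. Math. Soc. 163 (2003), no. 776; arXiv:math/0005150.
5. M. Pimsner and D. Voiculescu, *K-groups of reduced crossed products by free groups*, J. Operator Theory 8 (1982), 131–156.
6. G. Popescu, *Von Neumann inequality for $(B(\mathcal H)^n)_1$*, Math. Scand. 68 (1991), 292–304.
7. D. Shlyakhtenko, *On the isomorphism of semicircular algebras*, arXiv:2610.19590.
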